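\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}\def\HH{\mathbb H}
\def\F{\mathscr F}\def\L{\mathscr L}\def\PP{\mathscr P}\def\K{\mathscr K}\def\M{\mathscr M}
\def\d{\mathrm d}\def\e{\mathrm e}\def\n{\mathbf n}\def\tr{\operatorname{tr}}
\def\<{\langle}\def\>{\rangle}\def\nn{\nabla}\def\pp{\partial}\def\vv{\varepsilon}
\allowdisplaybreaks

\title{\bf A Short Proof of Well-Posedness for Singular Distribution Dependent Reflecting SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's well-posedness theorem for distribution dependent reflecting SDEs (DDRSDEs) with singular drifts. Pathwise uniqueness comes from a local Zvonkin transform that preserves the boundary and the direction of reflection. The dependence on the distribution is controlled by one estimate on Girsanov densities. Several hypotheses are removed, and one is corrected: if the Lipschitz part of the drift is unbounded, local integrability must be measured along its flow. An example shows that uniqueness can fail otherwise.
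\end{abstract}

\section{Introduction}

McKean--Vlasov diffusions reflected at the boundary of a domain are the probabilistic counterpart of nonlinear Fokker--Planck equations with a Neumann condition. For regular coefficients they were studied in \cite{Sz,AR}. The singular case is the subject of Wang's theorem \cite[Theorem 3.1]{W}, which we reprove here. The proof in \cite{W} is the only one we know. It builds on the work of Yang and Zhang \cite{YZ} on reflecting SDEs with bounded measurable drift.

We begin with the domain and the equation, and then compare the two proofs.

\subsection{Assumption on the domain}

Let $D\subset\R^d$ be open and connected. For $x\in\pp D$, let $\mathscr N_{x,r}$ be the set of unit vectors $\n$ such that the open ball $B(x-r\n,r)$ misses $D$, and put $\mathscr N_x=\bigcup_{r>0}\mathscr N_{x,r}$. As in \cite{S,W}, we always assume the following.

\begin{enumerate}
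\item[{\bf(D)}] $D$ is convex, or there is $r_0>0$ such that for each $x\in\pp D$ we have $\mathscr N_x=\mathscr N_{x,r_0}\neq\emptyset$, and some unit vector $e$ satisfies $\<e,\n\>\ge r_0$ for all $\n\in\mathscr N_y$, $y\in\pp D\cap B(x,r_0)$.
\end{enumerate}
In both cases,
\begin{equation}\label{ext}
\<x-y,\n\>\le |x-y|^2/(2r_0),\qquad x\in\pp D,\ \n\in\mathscr N_x,\ y\in\bar D.
\end{equation}
Let $\rho$ be the signed distance to $\pp D$, positive in $D$, with $\rho=\infty$ if $D=\R^d$. We write $\pp D\in C_b^2$ if $\rho$ is $C^2$ with bounded derivatives on $\{|\rho|\le r_0\}$ for some $r_0\in(0,1]$. On this set, $\nn\rho(x)$ is the inward normal at the boundary point nearest to $x$.

\subsection{DDRSDE and probability distances}

Fix $T>0$ and an $m$-dimensional Brownian motion $W$. For measurable $b$ and $\sigma$, consider
\begin{equation}\label{E}
\d X_t=b_t(X_t,\L_{X_t})\d t+\sigma_t(X_t)\d W_t+\n(X_t)\d l_t,\qquad t\in[0,T],
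\end{equation}
where $\L_{X_t}$ is the law of $X_t$. A solution is a continuous adapted pair $(X,l)$ for which the integrals exist and \eqref{E} holds. Here $X$ lives in $\bar D$, the process $l$ starts from $0$ and increases only when $X_t\in\pp D$, and $\n(X_t)$ denotes an element of $\mathscr N_{X_t}$.

For $k>0$, let $\PP_k$ be the set of probability measures on $\bar D$ with $\|\mu\|_k:=\mu(|\cdot|^k)^{1/k}<\infty$. Let $\PP_0$ consist of all probability measures, with $\|\mu\|_0:=1$. Put
$$\|\mu-\nu\|_{k,var}=\sup_{|g|\le1+|\cdot|^k}|\mu(g)-\nu(g)|,\qquad
\W_k(\mu,\nu)=\inf_{\xi\sim\mu,\ \xi'\sim\nu}\big(\E|\xi-\xi'|^k\big)^{\frac1{1\vee k}},$$
where $\W_0$ is read as the total variation distance. The maximal coupling gives
\begin{equation}\label{WV}
\W_k(\mu,\nu)^{1\vee k}\le C\|\mu-\nu\|_{k,var}.
\end{equation}

Among solutions with $\L_{X_t}\in\PP_k$ for all $t$, we call \eqref{E} \emph{weakly well-posed} in $\PP_k$ if every initial law in $\PP_k$ admits a weak solution and determines the law of $(X,l)$. We call it \emph{well-posed} in $\PP_k$ if, in addition, there is a unique solution for each given $W$ and each $\F_0$-measurable $X_0$ with law in $\PP_k$.

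\subsection{Summary of main results}

Theorem \ref{T} is the main result. Theorems \ref{Tw} and \ref{Ts} treat the equation without distribution dependence. They correspond to the theorems with the same numbers in the arXiv version of \cite{W}. We do not discuss the monotone case or the functional inequalities of that paper.

From \cite{W} we keep the control of the local time by an auxiliary function, the use of Girsanov's theorem, and the fixed point space. The proof is shorter for three reasons.

\begin{enumerate}
\item[(1)] In \cite{W}, a Neumann problem is solved on all of $D$, and the resulting boundary terms are handled with a test function of Dupuis and Ishii \cite{DI}. We work in a half-space and impose a \emph{Dirichlet} condition on the normal component. The boundary terms then have the right sign for the ordinary squared distance. Dimension one needs no separate proof.
\item[(2)] In \cite{W}, the contraction in $\W_k$ is obtained by repeating the Zvonkin argument in each of the two cases of pathwise uniqueness. Lemma \ref{LW} bounds $\W_k$ by a difference of Girsanov densities, which has to be estimated anyway. It covers all cases at once, including non-smooth domains with $d\ge2$.
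\item[(3)] One Krylov estimate, linear in the total variation of the drift and reflection terms, gives the moment bounds for all $k$.
\end{enumerate}

The only PDE result we quote concerns equations with no drift and with coefficients independent of $x$. We do not need the semigroup hypothesis $(A_2^{\sigma,b})(3)$ of \cite{W}, nor the condition $\nn_\n b^{(1)}|_{\pp D}=0$, and $\pp D\in C_b^{2,L}$ is weakened to $\pp D\in C_b^2$.

One hypothesis has to be corrected. In \cite{W}, local integrability is measured on fixed unit balls. We let the balls move with the flow of the Lipschitz part of the drift. The two conditions are equivalent if that part is bounded on $\bar D$, in particular if $D$ is bounded. If it is unbounded, the statement with fixed balls is false, by Example 3.1.

\section{Reflecting SDE with singular drift}

In this section we study
\begin{equation}\label{R}
\d X_t=\{v_t+\beta_t\}(X_t)\d t+\sigma_t(X_t)\d W_t+\n(X_t)\d l_t,\qquad t\in[0,T],
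\end{equation}
where $v$ is Lipschitz and $\beta$ is singular. Without reflection, $\beta$ is removed by Zvonkin's change of variables $\Theta=\mathrm{id}+u$, see \cite{Zv,KR}. The obstacle met in \cite{YZ,W} is that $\Theta$ moves the boundary.

To see the remedy, take the half-space $\HH=\{x_d\ge0\}$. The components of $u$ solve separate scalar equations, so they may be given different boundary conditions. We choose
\begin{equation}\label{BC}
u^d=0,\qquad \pp_du^i=0\quad(i<d)\qquad\text{on }\pp\HH .
\end{equation}
If $\nn u$ is small, then $\Theta$ preserves $\HH$ and $\pp\HH$, and on $\pp\HH$ the vector $\pp_d\Theta$ is a positive multiple of $e_d$. Thus $\Theta(X)$ is again normally reflected in $\HH$.

\subsection{Conditions and main results}

Fix $K\ge1$ and a measurable $v:[0,T]\times\R^d\to\R^d$ such that $|v_t(0)|\le K$ and each $v_t$ is $K$-Lipschitz. A \emph{flow line} is a solution of $\dot\theta_t=v_t(\theta_t)$. The one starting from $z$ is $\theta_t(z)$. The maps $z\mapsto\theta_t(z)$ are bi-Lipschitz bijections of $\R^d$, with constant $\e^{KT}$. We write $g\in\tilde L_q^p$ if
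\begin{equation}\label{norm}
\|g\|_{\tilde L_q^p}:=\sup_{z\in\R^d}\Big(\int_0^T\|1_{D\cap B(\theta_t(z),1)}g_t\|_{L^p}^q\,\d t\Big)^{1/q}<\infty .
\end{equation}
Let $\K=\{(p,q)\in(1,\infty)^2:\frac dp+\frac2q<1\}$. Matrices carry the Hilbert--Schmidt norm.

\begin{enumerate}
\item[{\bf(A0)}] There are $(p_i,q_i)\in\K$ with $p_i>2$ and $0\le f_i\in\tilde L_{q_i}^{p_i}$, $0\le i\le\ell$, such that $f:=\sum_if_i$ satisfies
\begin{equation}\label{sig}
\|\sigma_t(x)-\sigma_t(y)\|\le|x-y|\{f_t(x)+f_t(y)\},\qquad x,y\in\bar D.
\end{equation}
The matrix $a=\sigma\sigma^*$ satisfies $K^{-1}{\bf I}\le a\le K{\bf I}$ and has a modulus of continuity $\omega$ in $x\in\bar D$ that does not depend on $t$. Moreover, one of the following holds.
\item[(S)] $\pp D\in C_b^2$, and $|\<v_t,\n\>|\le K$ on $\pp D$.
\item[(R)] $\frac d{p_i}+\frac2{q_i}<\frac12$ for all $i$, and some $\tilde\rho\in C_b^2(\bar D)$ satisfies
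\begin{equation}\label{rho}
\<\nn\tilde\rho,\n\>\ge1\ \text{ on }\pp D,\qquad\inf_{[0,T]\times\bar D}\<v,\nn\tilde\rho\>>-\infty .
\end{equation}
\end{enumerate}

Under (S), the Lipschitz property of $v$ gives
\begin{equation}\label{tan}
|\<v_t(y),\nn\rho(y')\>|\le C\qquad\text{if }|\rho(y')|\le r_0,\ |y-y'|\le1 .
\end{equation}
So \eqref{rho} holds under (S) too, with $\|\tilde\rho\|_\infty$ as small as we wish: take $\tilde\rho=\chi(\rho)$, where $\chi$ is smooth and small, $\chi'(0)=1$, and $\chi$ is constant on $[r_0/2,\infty)$.

\paragraph{Remark 2.1.}
(1) Take $v=b^{(1)}$, extended to $\R^d$, and use the norm \eqref{norm}. Then condition $(A_2^{\sigma,b})$ of \cite{W} implies {\bf(A0)} with (S), and $(A_1^{\sigma,b})$ implies {\bf(A0)} with (R). Indeed, the bound $\|\nn\sigma\|\le\sum_i f_i$ used there gives \eqref{sig}, for the continuous version of $\sigma_t$, once $f_i$ is replaced by $C(1+Mf_i)$; see \cite{H}. Here $M$ is the local maximal operator, which is bounded on $\tilde L_q^p$. Under $(A_2^{\sigma,b})$ one first reflects $\sigma$ across $\pp D$; under $(A_1^{\sigma,b})$ the coefficients are given on $\R^d$.

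(2) If $d=1$, then $\pp D$ has at most two points, so (S) holds after enlarging $K$.

(3) The norm in \cite{W} has $B(z,1)$ in place of $B(\theta_t(z),1)$. If $v$ is bounded on $\bar D$, we extend it boundedly, and the two norms are equivalent. For any $v$, \eqref{norm} is finite when $\int_0^T\sup_z\|1_{D\cap B(z,1)}g_t\|_{L^p}^q\d t<\infty$. This includes $L^q(L^p)+L^\infty$ and all time independent functions allowed in \cite{W}.

\medskip
For the rest of this section we assume {\bf(A0)} and
$$|\beta_t(x)|\le f_0(t,x)+\alpha_t\quad\text{for a bounded measurable }\alpha:[0,T]\to[0,\infty).$$

\begin{thm}[Weak well-posedness]\label{Tw}
Equation \eqref{R} is weakly well-posed for every initial law. For each $n>0$ there is $c>0$ such that
\begin{equation}\label{mom}
\E\Big[\sup_{t\le T}|X_t|^n\Big|\F_0\Big]\le c(1+|X_0|^n),\qquad\E[\e^{nl_T}|\F_0]\le c .
\end{equation}
\end{thm}

\begin{thm}[Well-posedness]\label{Ts}
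Under {\rm(S)}, equation \eqref{R} is well-posed. For each $n\ge1$ there is $c>0$ such that the solutions starting from $x,y\in\bar D$ satisfy
\begin{equation}\label{lip}
\E\sup_{t\le T}|X_t^x-X_t^y|^n\le c|x-y|^n .
\end{equation}
\end{thm}

Below, $C$ and $\vv$ are positive constants that may change from line to line. They may depend on $\|\alpha\|_\infty$ unless we say otherwise, but never on the starting time or point. By passing to regular conditional probabilities, an estimate for deterministic starting data therefore holds conditionally at any stopping time. The proofs also apply to solutions defined only up to a stopping time, with all integrals stopped there.

\subsection{Three standard tools}

Let $I=[t_0,t_1]\subset[0,T]$ and $\delta=t_1-t_0$, and let $\|\cdot\|_{p,q}$ be the norm of $L^q(I;L^p)$. The following result is due to Krylov \cite{Kr} in $\R^d$ and to Kozlov and Nazarov \cite{KN1,KN2} in $\HH$. All its parts are stated in \cite[Sections 1--3]{KN2}.

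\begin{lem}\label{LP}
Let $\delta\le1$, and let $\bar a_t$ be symmetric, measurable in $t$ and independent of $x$, with $K^{-1}{\bf I}\le\bar a_t\le K{\bf I}$. Consider
$$\pp_tw+\tfrac12\tr(\bar a_t\nn^2w)=g,\qquad w_{t_1}=0,$$
in $\R^d$, or in $\HH$ with $w|_{\pp\HH}=0$, or in $\HH$ with $\pp_dw|_{\pp\HH}=0$. Each problem is solved by an integral operator $w=Gg$. Its kernel satisfies
$$|\nn_x^jG(s,x;t,y)|\le C(t-s)^{-\frac{d+j}2}\e^{-\frac{|x-y|^2}{C(t-s)}},\qquad j=0,1,$$
and $\|\pp_tw\|_{p,q}+\|\nn^2w\|_{p,q}\le C_0\|g\|_{p,q}$ for $p,q\in(1,\infty)$, where $C_0=C_0(d,K,p,q)$.
\end{lem}

By H\"older's inequality, the kernel bounds give
\begin{equation}\label{sup}
\|w\|_\infty\le C\delta^\vv\|g\|_{p,q}\ \text{ if }\tfrac dp+\tfrac2q<2,\qquad
\|\nn w\|_\infty\le C\delta^\vv\|g\|_{p,q}\ \text{ if }(p,q)\in\K .
\end{equation}
In the second case $w$ and $\nn w$ are continuous up to the boundary, by Sobolev embedding.

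Given a flow line $\theta$ and $r>0$, we always take $\bar a_t$ to be the mean of $a_t$ over $D\cap B(\theta_t,3r)$, or ${\bf I}$ if this set is empty. Then
\begin{equation}\label{osc}
\|a_t-\bar a_t\|\le\omega(6r)\quad\text{on }\ U_t:=\{y\in\bar D:|y-\theta_t|\le2r\}.
\end{equation}

The second tool is Khasminskii's lemma. For a continuous increasing adapted process $\Lambda$ and $n\in\mathbb N$,
\begin{equation}\label{Kh}
\E[\Lambda_{t_1}-\Lambda_t|\F_t]\le c\ \text{ for all }t\in I\quad\Longrightarrow\quad\E[(\Lambda_{t_1}-\Lambda_{t_0})^n|\F_{t_0}]\le n!\,c^n .
\end{equation}
If $c=C\delta^\vv$ works for every $I$, then splitting $[0,T]$ into short intervals bounds $\E[\e^{\lambda(\Lambda_T-\Lambda_0)}|\F_0]$ for every $\lambda$.

The third tool is a form of the stochastic Gronwall lemma, compare \cite{Sch}.

\begin{lem}\label{LG}
Let $\d Z=\d J+S\,\d W$ in $\R^d$, with $Z_0$ deterministic and $J$ continuous, adapted and of finite variation. Suppose that
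$$\|S\|^2\d t\le|Z|^2\d\Lambda,\qquad\<Z,\d J\>\le|Z|^2\d\Lambda+|Z|\,\d\Gamma$$
for continuous increasing adapted $\Lambda,\Gamma$ starting from $0$. Then for $n\ge1$,
$$\Big\|\sup_{t\le T}|Z_t|\Big\|_{L^n}\le C_n\|\e^{4n\Lambda_T}\|_{L^{2n}}\big\||Z_0|+\Gamma_T\big\|_{L^{2n}} .$$
\end{lem}

\begin{proof}
Put $j=2n$, $Q=\e^{-2j\Lambda}|Z|$ and $Q_*=\sup_tQ_t$. By stopping, we may assume that $Q$ is bounded. By It\^o's formula, $Q^{2j}$ is at most $|Z_0|^{2j}+2j\int Q^{2j-1}\d\Gamma$ plus a local martingale. Lenglart's inequality \cite[Proposition IV.4.7]{RY} with exponent $\frac12$ gives
$$\E Q_*^j\le C\,\E\big[Q_*^{j-\frac12}(|Z_0|+\Gamma_T)^{\frac12}\big].$$
So $\|Q_*\|_{L^j}\le C\||Z_0|+\Gamma_T\|_{L^j}$ by H\"older's inequality. It remains to use $|Z|\le\e^{2j\Lambda_T}Q_*$.
\end{proof}

\subsection{Krylov's estimate}

For a solution of \eqref{R}, put $V_t=l_t+\int_0^t|\beta_s(X_s)|\d s$. By \eqref{rho} and It\^o's formula,
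\begin{equation}\label{loc}
l_t-l_{t_0}\le2\|\tilde\rho\|_\infty+C\int_{t_0}^t\{1+|\beta_s(X_s)|\}\d s-\int_{t_0}^t\<\nn\tilde\rho(X_s),\sigma_s(X_s)\d W_s\>,
\end{equation}
where $C$ depends on $\tilde\rho$ but not on $\alpha$. The next proof uses the smoothing and absorption argument of Stroock and Varadhan \cite[Chapter 7]{SV}.

\begin{lem}\label{LK}
For $(p,q)\in\K$ and $n>0$, every solution of \eqref{R} satisfies \eqref{mom} and
\begin{align}
\E\Big[\int_I|g_t(X_t)|\d t\Big|\F_{t_0}\Big]&\le C\delta^\vv\|g\|_{\tilde L_q^p},\label{K1}\\
\E[(V_{t_1}-V_{t_0})^n|\F_{t_0}]&\le C_n\Big(1+\int_I\alpha_t\d t\Big)^n,\label{V}
\end{align}
where $C_n$ does not depend on $\alpha$.
\end{lem}

\begin{proof}
(a) Let $X_{t_0}$ be deterministic and $\delta\le1$. Let $\tau\in I$ be a stopping time such that $V_\tau-V_{t_0}$ is bounded. We claim that, with $C$ independent of $\alpha$,
\begin{equation}\label{K0}
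\E\int_{t_0}^\tau|g_t(X_t)|\d t\le C\delta^\vv\|g\|_{\tilde L_q^p}\{1+\E(V_\tau-V_{t_0})\}.
\end{equation}
Choose $r\le1$ with $C_0\omega(6r)\le\frac12$, and $\chi\in C_0^\infty(B(0,r);[0,1])$ equal to $1$ on $B(0,r/2)$. For $z\in\R^d$, put $Y_t=X_t-\theta_t(z)$ and
\begin{align*}
\pi_z(g)&=\E\int_{t_0}^\tau(\chi g_t)(Y_t)\d t,\\
c_z&=\E\Big[1_{\{|Y_{t_0}|<r\}}+1_{\{|Y_\tau|<r\}}+\int_{t_0}^\tau1_{\{|Y_t|<r\}}(\d t+\d V_t)\Big].
\end{align*}
Let $\varphi\ge0$ be a mollifier in $x$, and let $w=Gg$ in $\R^d$. The function $\varphi*w$ is smooth in $x$ and absolutely continuous in $t$, so It\^o's formula applies to $\{\chi\cdot(\varphi*w_t)\}(Y_t)$. Using \eqref{sup}, \eqref{osc} and $|v_t(X_t)-v_t(\theta_t(z))|\le K|Y_t|$, we get
$$\pi_z(\varphi*g)\le\omega(6r)\,\pi_z(\varphi*\|\nn^2w\|)+C\delta^\vv c_z\|g\|_{p,q}.$$
The number $N=\sup\{\pi_z(\varphi*g):\|g\|_{p,q}\le1\}$ is at most $\|\varphi\|_{L^{p/(p-1)}}<\infty$, and we have shown that $N\le\frac12N+C\delta^\vv c_z$. Letting $\varphi$ tend to the Dirac mass gives
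$$\pi_z(g)\le2C\delta^\vv c_z\|g\|_{p,q}$$
for continuous $g$ with compact support, and hence for all Borel $g\ge0$.

Apply this to $1_{B(0,r)}(y)\,|1_{\bar D}g_t|(\theta_t(z)+y)$ and integrate in $z$. Since the flow is bi-Lipschitz, $\int\chi(x-\theta_t(z))\d z\ge1/C$ and $\int c_z\d z\le C\{1+\E(V_\tau-V_{t_0})\}$. This proves \eqref{K0}.

(b) By \eqref{loc} and \eqref{K0} for $g=f_0$,
$$\E(V_\tau-V_{t_0})\le C\Big(1+\int_I\alpha_t\d t\Big)+C\delta^\vv\,\E(V_\tau-V_{t_0}).$$
For $\delta$ below a threshold independent of $\alpha$, the last term is absorbed. Let $\tau\uparrow t_1$ and add up over short intervals. This gives \eqref{V} for $n=1$, and then for all $n$ by \eqref{Kh} and Jensen's inequality. Now \eqref{K1} follows from \eqref{K0}.

The bound on $\e^{nl_T}$ follows from \eqref{loc}, \eqref{K1} and \eqref{Kh}. Finally, Gronwall's lemma, applied forward and backward from any $s\in I$, gives
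\begin{equation}\label{path}
\sup_{t\in I}|X_t|\le C\Big(1+|X_s|+V_{t_1}-V_{t_0}+\sup_{t\in I}\Big|\int_{t_0}^t\sigma(X)\d W\Big|\Big),
\end{equation}
with $C=C(K,T)$. Together with \eqref{V}, this gives the first bound in \eqref{mom}.
\end{proof}

\subsection{A Zvonkin transform preserving the boundary}

Fix $\eta>0$ such that $\eta C_0\le\frac14$ for the exponents $(p_0,q_0)$ and $(p_i/2,q_i/2)$, $0\le i\le\ell$. On $I\times\HH$, with either boundary condition, consider
\begin{equation}\label{PDE}
\pp_tw+\tfrac12\tr(A\nn^2w)+\<B,\nn w\>=g,\quad w_{t_1}=0,\qquad\text{where }\|A-\bar a\|\le\eta .
\end{equation}
Put $\Pi g=\frac12\tr\{(A-\bar a)\nn^2Gg\}+\<B,\nn Gg\>$. If $\delta^\vv\|B\|_{p_0,q_0}$ is small, then $\Pi$ has norm at most $\frac12$ for $\|\cdot\|_{p_0,q_0}$, by Lemma \ref{LP} and \eqref{sup}. So
$$w=G\sum_{j\ge0}(-\Pi)^jg$$
solves \eqref{PDE}, and obeys the estimates of Lemma \ref{LP} and \eqref{sup} for $(p_0,q_0)$, with doubled constants. If $B=0$, the same series also gives these estimates for $(p_i/2,q_i/2)$.

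It\^o's formula holds for $w_t(Z_t)$ whenever $Z$ is a continuous semimartingale in $\HH$ with bounded diffusion matrix such that $\E\int|F_t(Z_t)|\d t\le C\|F\|_{p_0,q_0}$ for all $F$. To see this, extend $w$ oddly or evenly across $\pp\HH$ and mollify in $x$. Then $w$ and $\nn w$ converge locally uniformly, while $\pp_tw$ and $\nn^2w$ converge in $\|\cdot\|_{p_0,q_0}$. By \eqref{K1}, this applies to the bi-Lipschitz images of $X$ used below.

\begin{lem}\label{LZ}
Assume {\rm(S)}. There are $r\in(0,\frac12)$ and $\delta_0,C>0$ with the following property. Let $\delta\le\delta_0$, and let $\theta$ be a flow line with $\theta_{t_0}\in\bar D$. After a rotation of the axes, there are maps $\Psi_t:U_t\to\HH$, $t\in I$, such that:
\begin{enumerate}
\item[$(1)$] $\Psi_t(U_t\cap\pp D)\subset\pp\HH$, and $\frac12|y-y'|\le|\Psi_t(y)-\Psi_t(y')|\le2|y-y'|$.
\item[$(2)$] The matrix $\Sigma=(\nn\Psi)\sigma$ satisfies $\|\Sigma\Sigma^*-\bar a\|\le\eta$ and, for some $h\ge0$ with $\|h\|_{\tilde L_{q_0}^{p_0}}\le C$,
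$$\|\Sigma_t(y)-\Sigma_t(y')\|\le C|y-y'|\{(f_t+h_t)(y)+(f_t+h_t)(y')\}.$$
\item[$(3)$] As long as a solution of \eqref{R} stays in $U_t$,
$$\d\Psi_t(X_t)=\Sigma_t(X_t)\d W_t+c_te_d\,\d l_t\qquad\text{with }0\le c_t\le2 .$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) \emph{Flattening the boundary.} Reduction to a half-space is classical, see \cite{AO}. We need a chart that follows $\theta$ and uses only two derivatives of $\rho$.

Take $r\le r_0/12$ small and $\delta_0\le r^2$. By \eqref{tan}, for $|y|\le1$ the function $t\mapsto\rho(\theta_t+y)$ is $C$-Lipschitz while its values lie in $[-r_0,r_0]$. So if $\rho(\theta_{t_0})\ge3r$, then $U_t\subset D$ for $t\in I$, and we put $\Phi_t(y)=y-\theta_t+e_d$.

Otherwise $|\rho(\theta_t)|\le4r$ on $I$. Rotate the axes so that $\nn\rho(\theta_{t_0})=e_d$. The quotient $\{\rho(\theta_t+re_i)-\rho(\theta_t)\}/r$ is within $Cr$ of $\pp_i\rho(\theta_t)$, and varies by at most $C\delta_0/r\le Cr$ over $I$. Hence $|\nn\rho-e_d|\le Cr$ within distance $8r$ of $\theta_t$. For $|y-\theta_t|\le2r$, put $y^{(i)}=y+\rho(y)e_i$ and
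$$\Phi_t^d(y)=\rho(y),\qquad\Phi_t^i(y)=\<y-\theta_t,e_i\>+\rho(y)-\rho(y^{(i)})\quad(i<d).$$
Then
$$\nn\Phi_t^i(y)=e_i+\nn\rho(y)-\nn\rho(y^{(i)})-\pp_i\rho(y^{(i)})\nn\rho(y)\qquad(i<d).$$
On $\pp D$ this equals $e_i-\<e_i,\n\>\n$, which is orthogonal to $\n$. In both cases we thus have, using \eqref{tan},
$$\|\nn\Phi-{\bf I}\|\le Cr,\qquad\|\nn^2\Phi\|+|\pp_t\Phi+(\nn\Phi)v|\le C,\qquad(\nn\Phi)\n=e_d\ \text{ on }\pp D .$$
In particular, $\Phi_t$ is bi-Lipschitz on the ball, and it maps $U_t$ into $\HH$ and $U_t\cap\pp D$ into $\pp\HH$.

By It\^o's formula, while $X_t\in U_t$ the process $Z_t=\Phi_t(X_t)$ satisfies
$$\d Z_t=B_t(Z_t)\d t+\{(\nn\Phi_t)\sigma_t\}(X_t)\d W_t+e_d\,\d l_t,$$
where $|B_t\circ\Phi_t|\le C(1+|\beta_t|)$ on $U_t$. Define $A_t\circ\Phi_t=(\nn\Phi_t)a_t(\nn\Phi_t)^*$ on $U_t$, and put $A_t=\bar a_t$, $B_t=0$ on $\HH\setminus\Phi_t(U_t)$. Then $\|B\|_{p_0,q_0}\le C$. By \eqref{osc}, we can fix $r$ so small that $\|A-\bar a\|\le\eta/2$ and $\|\nn\Phi-{\bf I}\|\le\frac14$.

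(b) \emph{Removing the drift.} For small $\delta_0$, let $u^i$ solve \eqref{PDE} with $g=-B^i$ and the boundary conditions \eqref{BC}. Then $\|\nn u\|_\infty\le C\delta_0^\vv\le\frac14$ and $\|\nn^2u\|_{p_0,q_0}\le C$. Put
$$\Psi_t=(\mathrm{id}+u_t)\circ\Phi_t .$$
The Dirichlet condition gives $|u^d_t(z)|\le z_d/4$, so (1) holds. In It\^o's formula for $Z_t+u_t(Z_t)$ the drift cancels. By the Neumann conditions, the boundary term is $(1+\pp_du^d)e_d\,\d l_t$. This is (3).

The first bound in (2) holds for small $\delta_0$. The second follows from \eqref{sig} and the inequality
$$\|\nn u_t(z)-\nn u_t(z')\|\le C|z-z'|\big\{M\|\nn^2u_t\|(z)+M\|\nn^2u_t\|(z')\big\}$$
of \cite{H}, where $M$ is the maximal operator on $\HH$. We take $h_t=1_{U_t}\{1+(M\|\nn^2u_t\|)\circ\Phi_t\}$, and use that $M$ is bounded on $L^{p_0}$.
\end{proof}

To patch local estimates together, let $\tau$ be the first time after $t_0$ at which $X$ is at distance $r$ from the flow line through $(t_0,X_{t_0})$. Under (S),
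\begin{equation}\label{exit}
\P(\tau<t_1|\F_{t_0})\le\kappa(\delta),\qquad\text{where }\kappa(\delta)\downarrow0\text{ as }\delta\downarrow0 .
\end{equation}
Indeed, on $\{\tau<t_1\}$ Gronwall's lemma gives $r\e^{-KT}\le V_{t_1}-V_{t_0}+\sup_{t\in I}|\int_{t_0}^t\sigma(X)\d W|$. By \eqref{loc} and \eqref{K1}, the right side has conditional mean at most $2\|\tilde\rho\|_\infty+C(\tilde\rho)\delta^\vv$. Under (S), $\|\tilde\rho\|_\infty$ can be taken arbitrarily small.

\begin{lem}\label{LK2}
Under {\rm(S)} or {\rm(R)}, every solution of \eqref{R} satisfies
\begin{equation}\label{K2}
\E\Big[\int_Ig_t(X_t)^2\d t\Big|\F_{t_0}\Big]\le C\delta^\vv\|g\|^2_{\tilde L_{q_i}^{p_i}},\qquad0\le i\le\ell .
\end{equation}
Consequently, for every $\lambda>0$,
\begin{equation}\label{exp}
\E\Big[\exp\Big(\lambda l_T+\lambda\int_0^Tf_t(X_t)^2\d t\Big)\Big|\F_0\Big]\le C(\lambda).
\end{equation}
\end{lem}

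\begin{proof}
Under (R), \eqref{K2} is \eqref{K1} for $(p_i/2,q_i/2)\in\K$.

Under (S), we may assume that $g$ is bounded, $X_{t_0}$ is deterministic, $\delta\le\delta_0$ and $\kappa(\delta)\le\frac12$. Take $\Psi$ for the flow line through $(t_0,X_{t_0})$. Put $A_t=(\Sigma_t\Sigma_t^*)\circ\Psi_t^{-1}$ and $F_t=g_t^2\circ\Psi_t^{-1}$ on $\Psi_t(U_t)$, and $A_t=\bar a_t$, $F_t=0$ elsewhere. Let $w$ solve \eqref{PDE} with $B=0$, right side $F$ and the Neumann condition. It\^o's formula for $w_t(\Psi_t(X_t))$ has no boundary term, so
$$\E\int_{t_0}^{\tau\wedge t_1}g_t(X_t)^2\d t\le2\|w\|_\infty\le C\delta^\vv\|F\|_{p_i/2,q_i/2}\le C\delta^\vv\|g\|_{\tilde L_{q_i}^{p_i}}^2 .$$
Restart at $\tau$ and repeat. By \eqref{exit}, the $j$-th restart occurs before $t_1$ with probability at most $2^{-j}$. Summing over $j$ gives \eqref{K2}.

Finally, \eqref{exp} follows from \eqref{K2}, \eqref{Kh} and \eqref{mom}.
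\end{proof}

\subsection{Weak well-posedness: proof of Theorem \ref{Tw}}

The bounds \eqref{mom} were proved in Lemma \ref{LK}.

(a) We first solve the reference equation
\begin{equation}\label{ref}
\d X_t=v_t(X_t)\d t+\sigma_t(X_t)\d W_t+\n(X_t)\d l_t .
\end{equation}
Let $(X,l)$ and $(X',l')$ be solutions with the same $W$ and $X_0$. By \eqref{ext} and \eqref{sig}, Lemma \ref{LG} applies to $Z=X-X'$ with $\Gamma=0$ and
\begin{equation}\label{Lam}
\Lambda_t=C\Big(t+l_t+l_t'+\int_0^t\{f_s(X_s)^2+f_s(X_s')^2\}\d s\Big).
\end{equation}
By \eqref{exp}, $X=X'$. Then $l=l'$, because $l$ is the total variation of the reflection term.

For existence, note that a convex $D$ also satisfies the second alternative in {\bf(D)}, with $e$ parallel to $\nn\tilde\rho(x)$. By \cite[Theorem 4.1]{S}, every continuous path $\xi$ with $\xi_0\in\bar D$ then has a unique reflected path $\mathcal S(\xi)$, and $\mathcal S_t(\xi)$ is continuous in $(t,\xi)$. So the equation
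$$\d\xi_t=v_t(\mathcal S_t(\xi))\d t+\sigma_t(\mathcal S_t(\xi))\d W_t$$
has non-anticipating coefficients that are continuous in the path. For bounded $v$, it has a weak solution by Skorokhod's existence theorem, and $X=\mathcal S(\xi)$ solves \eqref{ref}; see also \cite{RS}. For general $v$, truncation gives a solution up to its life time, and \eqref{mom} excludes explosion. By the Yamada--Watanabe theorem, \eqref{ref} has a unique strong solution, and $\L_{X_0}$ determines the law of $(X,l,W)$.

(b) For this solution, put
\begin{equation}\label{Gir}
\zeta_t=(\sigma_t^*a_t^{-1}\beta_t)(X_t),\qquad R_t=\exp\Big(\int_0^t\<\zeta_s,\d W_s\>-\frac12\int_0^t|\zeta_s|^2\d s\Big).
\end{equation}
Novikov's condition holds by \eqref{exp}. So $(X,l)$ is a weak solution of \eqref{R} under $R_T\P$.

Conversely, \eqref{exp} holds for every weak solution of \eqref{R}. The inverse Girsanov transform therefore turns it into a solution of \eqref{ref}, and the original measure is recovered by the density \eqref{Gir}. By (a), its law is determined by $\L_{X_0}$. \qed

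\subsection{Well-posedness: proof of Theorem \ref{Ts}}

By Theorem \ref{Tw} and the Yamada--Watanabe theorem, it suffices to prove \eqref{lip} for any two solutions $X,Y$ driven by the same $W$. We may assume that $\e^{K\delta_0}\le2$.

Let $\delta\le\delta_0$, $X_{t_0}=x$ and $Y_{t_0}=y$. Let $\tau_1$ be the first time at which $X$ or $Y$ is at distance $r$ from the flow line through its own starting point, with $\tau_1=t_1$ if this does not happen in $I$. We claim that
\begin{equation}\label{step}
\Big\|\sup_{[t_0,\tau_1]}|X-Y|\Big\|_{L^{2n}}\le C_1|x-y|,
\end{equation}
with $C_1$ independent of $\delta$.

If $|x-y|>r/2$, the supremum is at most $2r+2|x-y|\le6|x-y|$. Otherwise, until $\tau_1$ both processes stay in the sets $U_t$ around the flow line through $(t_0,x)$. Put $Z_t=\Psi_t(X_t)-\Psi_t(Y_t)$. By Lemma \ref{LZ}(1),
$$\<Z_t,e_d\>\le0\ \text{ if }X_t\in\pp D,\qquad\<Z_t,-e_d\>\le0\ \text{ if }Y_t\in\pp D .$$
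So both boundary terms have the right sign. By Lemma \ref{LZ}(2) and (3), Lemma \ref{LG} applies with $\Gamma=0$ and
$$\d\Lambda_t=C\{(f_t+h_t)^2(X_t)+(f_t+h_t)^2(Y_t)\}\d t .$$
This process has bounded exponential moments by \eqref{K2} and \eqref{Kh}, and \eqref{step} follows.

Restart at $\tau_1$ to define $\tau_2,\tau_3,\dots$, and put $\tau_0=t_0$. By \eqref{exit}, $\P(\tau_j<t_1)\le(2\kappa(\delta))^j$. Iterating \eqref{step} and using H\"older's inequality, we obtain
$$\Big\|\sup_I|X-Y|\Big\|_{L^n}\le\sum_{j\ge0}\Big\|1_{\{\tau_j<t_1\}}\sup_{[\tau_j,\tau_{j+1}]}|X-Y|\Big\|_{L^n}\le|x-y|\sum_{j\ge0}C_1^{j+1}(2\kappa(\delta))^{\frac j{2n}} .$$
The series converges for small $\delta$. Finitely many intervals of this length cover $[0,T]$, which gives \eqref{lip}. \qed

\section{Well-posedness for DDRSDEs}

We return to \eqref{E}. Fix $k\ge0$ and put $\mathbf d_k(\mu,\nu)=\|\mu-\nu\|_{k,var}+\W_k(\mu,\nu)$.

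\begin{enumerate}
\item[{\bf(A)}] {\bf(A0)} holds, and for all $t\in[0,T]$, $x\in\bar D$ and $\mu,\nu\in\PP_k$,
\begin{align*}
|b_t(x,\mu)-v_t(x)|&\le f_0(t,x)+K\|\mu\|_k,\\
|b_t(x,\mu)-b_t(x,\nu)|&\le f_t(x)\,\mathbf d_k(\mu,\nu).
\end{align*}
\end{enumerate}

\begin{thm}\label{T}
Assume {\bf(A)}.
\begin{enumerate}
\item[$(1)$] Equation \eqref{E} is weakly well-posed in $\PP_k$. For each initial law $\gamma\in\PP_k$ and each $n>0$, there is $c>0$ such that
$$\E\Big[\sup_{t\le T}|X_t|^n\Big|X_0\Big]\le c(1+|X_0|^n),\qquad\E\,\e^{nl_T}\le c .$$
\item[$(2)$] If {\rm(S)} holds, in particular if $d=1$, then \eqref{E} is well-posed in $\PP_k$.
\end{enumerate}
\end{thm}

By Remark 2.1, the alternatives {\bf(A1)}(1) and {\bf(A1)}(2) of \cite{W}, read with the norm \eqref{norm}, imply {\bf(A)} with (S) and (R) respectively. So every case of \cite[Theorem 3.1]{W} is included.

Fix $\gamma\in\PP_k$, and let $X$ solve the reference equation \eqref{ref} with $\L_{X_0}=\gamma$. Let $\M_N$ be the set of weakly continuous curves $\mu:[0,T]\to\PP_k$ with $\|\mu_t\|_k\le N\e^{Nt}$. For $\mu\in\M_N$, define $\zeta^\mu$ and $R^\mu$ by \eqref{Gir} with $\beta_t=b_t(\cdot,\mu_t)-v_t$. Let $H_t(\mu)$ be the law of $X_t$ under $R_t^\mu\P$. By Theorem \ref{Tw}, $\mu$ is the curve of marginals of a weak solution of \eqref{E} with initial law $\gamma$ if and only if $H(\mu)=\mu$.

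From now on, constants may depend on $N$ and $\gamma$. By \eqref{exp},
\begin{equation}\label{Rm}
\E[(R_t^\mu)^n|\F_0]\le C(n),\qquad n\in\R,\ \mu\in\M_N,\ t\le T .
\end{equation}

Girsanov densities are a familiar way to contract variation distances, see \cite{La,W}. For $k>1$, however, \eqref{WV} loses a power. The next lemma avoids this loss. It combines the comparison of $\W_k$ with a negative Sobolev norm, see \cite{P} and \cite[Proposition 3]{LZ}, with the Girsanov coupling used for transportation inequalities in \cite{DGW}.

\begin{lem}\label{LW}
Let $k>1$. For $\mu,\nu\in\M_N$ and $t\le T$,
$$\W_k(H_t(\mu),H_t(\nu))\le C\|R_t^\mu-R_t^\nu\|_{L^{4k}} .$$
\end{lem}

\begin{proof}
Write $w$ for the left side and $\varrho=\|R_t^\mu-R_t^\nu\|_{L^{4k}}$.

(a) \emph{Duality.} Using an independent uniform variable, construct $Y$ such that, under $R_t^\mu\P$, the pair $(X_t,Y)$ is an optimal coupling of $H_t(\mu)$ and $H_t(\nu)$. Kantorovich duality \cite[Theorem 5.10]{V} gives Borel functions $\phi\in L^1(H_t(\mu))$ and $\psi\in L^1(H_t(\nu))$, with values in $[-\infty,\infty)$, such that $\phi(x)+\psi(y)\le|x-y|^k$ for all $x,y$, with equality a.s. at $(X_t,Y)$.

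Thus a.s. $\phi(x)-\phi(X_t)\le|x-Y|^k-|X_t-Y|^k$ for all $x$. The truncations $\phi_j=(-j)\vee\phi\wedge j$ therefore satisfy
\begin{equation}\label{one}
\phi_j(x)-\phi_j(X_t)\le C|x-X_t|\,|X_t-Y|^{k-1}+C|x-X_t|^k .
\end{equation}
Also $\psi\le-\phi$, so the truncations of $\psi$ satisfy $\psi_j\le-\phi_j$. Hence
\begin{equation}\label{dual}
w^k=\lim_{j\to\infty}\E[R_t^\mu\phi_j(X_t)+R_t^\nu\psi_j(X_t)]\le\liminf_{j\to\infty}\E[(R_t^\mu-R_t^\nu)\phi_j(X_t)].
\end{equation}

(b) \emph{Coupling.} Let $\xi=\int_0^\cdot\<h_s,\d W_s\>$ be the martingale $R^\mu-R^\nu$, stopped at time $t$ or when its modulus first reaches a level $L$. For $0<\epsilon<1/(2L)$, the probability $\P^\epsilon=(1-\epsilon\xi_t)\P$ has density in $[\frac12,2]$. Under $\P^\epsilon$,
$$W^\epsilon=W+\int_0^\cdot\frac{\epsilon h_s}{1-\epsilon\xi_s}\d s$$
is a Brownian motion, and $X_0$ still has law $\gamma$. Let $X'$ be the strong solution of \eqref{ref} driven by $W^\epsilon$, with $X_0'=X_0$. Its law under $\P^\epsilon$ is the law of $X$ under $\P$.

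Apply Lemma \ref{LG} to $X-X'$ under $\P$, with $\Lambda$ from \eqref{Lam} and $\Gamma=C\epsilon\int_0^\cdot|h_s|\d s$. The exponential moments of $\Lambda_T$ are bounded uniformly in $\epsilon$ and $L$, by \eqref{exp} and $\P\le2\P^\epsilon$. With the Burkholder--Davis--Gundy and Doob inequalities, we get
\begin{equation}\label{close}
\|X_t'-X_t\|_{L^{2k}}\le C\epsilon\|\xi_t\|_{L^{4k}}\le C\epsilon\varrho .
\end{equation}

(c) By H\"older's inequality, \eqref{Rm} and \eqref{close},
$$\E\big[|X'_t-X_t|\,|X_t-Y|^{k-1}\big]\le\big(\E\big[|X_t'-X_t|^k(R_t^\mu)^{1-k}\big]\big)^{\frac1k}w^{k-1}\le C\epsilon\varrho\,w^{k-1}.$$
So the equality of laws in (b), together with \eqref{one} and $\P^\epsilon\le2\P$, yields
$$\epsilon\,\E[\xi_t\phi_j(X_t)]=\E_{\P^\epsilon}[\phi_j(X_t')-\phi_j(X_t)]\le C\epsilon\varrho\,w^{k-1}+C(\epsilon\varrho)^k .$$
Divide by $\epsilon$, and let $\epsilon\to0$ and then $L\to\infty$. By \eqref{dual}, $w^k\le C\varrho\,w^{k-1}$. Since $w<\infty$, the lemma follows.
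\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
(a) \emph{Invariance.} By \eqref{V} and \eqref{path}, the marginals $\nu_t$ of any solution of \eqref{R} satisfy
\begin{equation}\label{grow}
\|\nu_t\|_k\le C_2\Big(1+\|\nu_s\|_k+\Big|\int_s^t\alpha_{s'}\d s'\Big|\Big)
\end{equation}
for $s,t$ in either order, with $C_2\ge1$ independent of $\alpha$. Taking $\alpha_t=KN\e^{Nt}$ shows that $H$ maps $\M_N$ into itself when $N\ge C_2(1+\|\gamma\|_k+K)$.

(b) \emph{Contraction.} For $\lambda\ge1$, the metric
$$\Delta(\mu,\nu)=\sup_{t\le T}\e^{-\lambda t}\mathbf d_k(\mu_t,\nu_t)$$
is complete on $\M_N$, by \eqref{WV}. Let $[\,\cdot\,]_n$ denote the $L^n$ norm conditional on $\F_0$. We have $|R_t^\mu-R_t^\nu|\le(R_t^\mu+R_t^\nu)|\log(R_t^\mu/R_t^\nu)|$, where
$$\log\frac{R_t^\mu}{R_t^\nu}=\int_0^t\Big\<\zeta_s^\mu-\zeta_s^\nu,\ \d W_s-\frac{\zeta_s^\mu+\zeta_s^\nu}2\d s\Big\>,\qquad|\zeta_s^\mu-\zeta_s^\nu|\le C\e^{\lambda s}f_s(X_s)\Delta(\mu,\nu).$$
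By \eqref{Rm}, \eqref{exp} and the H\"older and Burkholder--Davis--Gundy inequalities, for $n\ge2$,
$$[R_t^\mu-R_t^\nu]_n\le C\Delta(\mu,\nu)\Big[\int_0^t\e^{2\lambda s}f_s(X_s)^2\d s\Big]_{2n}^{1/2}.$$
Split the integral at $(t-\lambda^{-1/2})^+$. By \eqref{K2} and \eqref{Kh}, its norm is at most $C\e^{2\lambda t}(\e^{-2\sqrt\lambda}+\lambda^{-\vv/2})$. Thus
\begin{equation}\label{dens}
[R_t^\mu-R_t^\nu]_n\le c_n(\lambda)\e^{\lambda t}\Delta(\mu,\nu),
\end{equation}
with constants $c_n(\lambda)\to0$ as $\lambda\to\infty$.

By \eqref{mom} and the conditional Cauchy--Schwarz inequality,
\begin{align*}
\|H_t(\mu)-H_t(\nu)\|_{k,var}&\le\E\big[(1+|X_t|^k)|R_t^\mu-R_t^\nu|\big]\\
&\le C\,\E\big\{(1+|X_0|^k)[R_t^\mu-R_t^\nu]_2\big\}.
\end{align*}
For $\W_k$ we use \eqref{WV} if $k\le1$, and Lemma \ref{LW} if $k>1$. By \eqref{dens}, $H$ is a contraction of $\M_N$ for large $\lambda$. The sets $\M_N$ increase, so $H$ has exactly one fixed point $\mu$ in $\bigcup_N\M_N$.

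(c) \emph{Every solution has bounded moments.} Our definition only requires the marginals $\nu_t$ of a solution of \eqref{E} to lie in $\PP_k$ for each $t$. So we must check, for $k>0$, that $y(t)=1+\|\nu_t\|_k$ is bounded.

The function $y$ is finite, and lower semicontinuous by Fatou's lemma. On any interval where it is bounded, \eqref{grow} with $\alpha=Ky$ and Gronwall's lemma give $y(t)\le C_3y(s)$ for all $s,t$, with $C_3$ independent of the interval.

Let $F$ be the closed set of times near which $y$ is unbounded, and suppose $F\neq\emptyset$. By Baire's theorem, there is a relatively open interval $J$ meeting $F$ such that $y\le L$ on $F\cap J$ for some $L$. On each component of $J\setminus F$, the function $y$ is locally bounded, hence bounded by the comparison above. The comparison then holds on the closure of the component, which meets $F\cap J$. So $y\le C_3L$ on $J$, a contradiction.

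(d) By (b) and (c), the solutions of \eqref{E} with initial law $\gamma$ are exactly the solutions of \eqref{R} with that initial law and with $\beta_t=b_t(\cdot,\mu_t)-v_t$, where $\mu$ is the fixed point. Assertion (1) now follows from Theorem \ref{Tw}, and assertion (2) from Theorem \ref{Ts}.
\end{proof}

We finish by showing that the balls in \eqref{norm} cannot be kept fixed.

\paragraph{Example 3.1 (Non-uniqueness with fixed balls).}
Let $D=\R^2$, $T=1$, $k=0$, $\sigma={\bf I}$ and $v(x)=(x_1,0)$. Let $\Omega_0$ be the event $\{\sup_{t\le1}|\int_0^t\e^{t-s}\d W_s^1|\le1\}$, and put $\epsilon=\P(\Omega_0)/6>0$. With $z_j=(j+1)!$, define
$$g_t(x_1)=\frac2\epsilon\sum_{j\ge1}4^j1_{\{|x_1-z_j\e^t|\le1\}},\qquad\gamma=\sum_{j\ge1}2^{-j}\delta_{(z_j,0)},$$
$$b_t(x,\mu)=\Big(x_1,\ g_t(x_1)\min\big\{\epsilon t,\ (\mu(\R\times(0,\infty))-\tfrac12)^+\big\}\Big).$$
The strips in the definition of $g$ are disjoint, and the $j$-th one meets a fixed unit ball for a time at most $4/z_j$. Since $\sum_j16^{jq}/z_j<\infty$, the function $(1+g)^2$ has finite norm on fixed balls for all $p,q<\infty$. So {\bf(A1)}(2) of \cite{W} holds as printed, with $f_0=1+g$ and $\hat\mu=\delta_0$.

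Let $X_0$ have law $\gamma$, and let $X^1$ solve $\d X^1_t=X^1_t\d t+\d W^1_t$. Then $(X^1,W^2)$ solves \eqref{E}. We claim that $(X^1,X^2)$ is also a solution, where
$$X_t^2=W_t^2+\int_0^t\epsilon s\,g_s(X_s^1)\d s .$$
Given $t\in(0,1]$, choose $j\ge1$ with $2^{-j}\le t\le2^{1-j}$. The event $\Omega_0\cap\{X_0^1=z_j\}$ is independent of $W^2$ and has probability $6\epsilon2^{-j}\ge3\epsilon t$. On this event the integral equals $4^jt^2\ge1$, and elsewhere it is nonnegative. Hence
$$\P(X_t^2>0)\ge\tfrac12+3\epsilon t\,\P(-1<W_t^2\le0)\ge\tfrac12+\epsilon t .$$
So the minimum in the definition of $b$ equals $\epsilon t$, which proves the claim. The two solutions have the same initial law and different marginals.

\end{document}
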